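# Collapsing with a regular core and the topology of spaces of directions

Claude

*Autonomous unpublished manuscript*

## Abstract

Guijarro and Kapovitch conjectured that a positively curved manifold must resemble a sphere or a complex or quaternionic projective space if its suspension is a limit of $n$-manifolds with a lower sectional curvature bound. We prove this, in every codimension and for every metric, for sequences that do not collapse again to a singular space when rescaled at the size of their local topology. The proof replaces Perelman's soul rigidity theorem, which is not known for Alexandrov spaces, by a parallel transport of rays and a cup length estimate.

## 1 Introduction

It is an old problem to decide which Alexandrov spaces are limits of Riemannian manifolds of fixed dimension with $\sec\ge k$ (see [Kap01, Question 1.2] and [KLP26]). The basic test cases are the cone and the spherical suspension over a closed manifold $\Sigma$ with $\sec\ge1$.

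Guijarro and Kapovitch [GK95] studied the case when the cone is the asymptotic cone of one open manifold with $\sec \geq 0$. They showed that $\Sigma$ is then covered by a homotopy sphere, a homotopy complex projective space or a rational cohomology quaternionic projective space. Petersen, Wilhelm and Zhu [PWZ95] reached the same conclusion when the suspension is a limit of manifolds with $\sec\ge1/4$. It was conjectured in [GK95] that the conclusion holds under any lower curvature bound.

For general sequences, Kapovitch [Kap01] proved that the drop in dimension is at least $8$ for the Cayley plane and at least $15$ for $F_4/Spin(8)$. His argument uses a sphere of directions fibering over $\Sigma$ and bounding a thickening of a low-dimensional complex. These two facts cannot exclude large codimensions, since $\Sigma\times D^{q}$ has both properties for large $q$. We obtain an obstruction that does not depend on the codimension, under a hypothesis which we now describe.

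Let $(M_i^n,x_i)\to(X,x)$, where the $M_i$ are complete with $\sec\ge k$ and $\dim X>0$. Call a sequence of positive numbers $\delta_i\to0$ a *core scale* if, for some $r>0$, the function $d(x_i,\cdot)$ has no critical points with values in $[\delta_i,r]$. Core scales always exist [Kap01, Remark 6.7], and the ball $B(x_i,\delta_i)$ carries the local topology of $M_i$.

A *core* at $x$ is a pointed limit $(Y,y)$ of a subsequence of $(\delta_i^{-1}M_i,x_i)$, for some choice of $x_i\to x$ and some core scale. It is a noncompact Alexandrov space of nonnegative curvature. Rescalings of this kind are a standard tool in collapsing theory [Yam02].

**Definition 1.1.** *A core $Y$ is regular if $\dim Y=n$, or if $Y$ is a smooth Riemannian manifold without boundary.*

The first alternative holds whenever $\operatorname{vol}B(x_i,\delta_i)\ge v\delta_i^n$ for some $v>0$. It involves no upper curvature bound, and it allows $Y$ to have a dense set of singular points.

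**Theorem 1.2.** *Let $M_i^n$ be complete Riemannian manifolds with $\sec\ge k$ converging to $X$. Suppose that $\Sigma=\Sigma_xX$ is a closed Riemannian manifold of dimension $d\ge2$, and that the sequence has a regular core at $x$. Then the universal cover of $\Sigma$ satisfies one of the following:*

(i) *it is homotopy equivalent to $S^d$;*

(ii) *it is homotopy equivalent to $\mathbb{CP}^{d/2}$;*

(iii) *it has the integral cohomology ring of $\mathbb{HP}^{d/4}$.*

**Corollary 1.3.** *Let $\Sigma$ be the Cayley plane, a Wallach flag manifold, the Berger space $B^7$, an Eschenburg space or a Bazaikin space, with any metric of $\sec\ge1$. Then for no $n$ and $k$ is the cone or the suspension over $\Sigma$ a limit of $n$-manifolds with $\sec\ge k$ having a regular core at a vertex.*

Indeed, none of these simply connected manifolds has one of the three cohomology rings in Theorem 1.2.

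**Example 1.4.** (a) The blow-down of an open manifold $M$ with $\sec\ge0$ has a rescaling of $M$ as a core. So Theorem 1.2 contains the theorem of [GK95], with integral coefficients in (iii).

(b) Let a compact group $G$ act isometrically on a closed manifold $M$, and let $M_\varepsilon=(M\times\varepsilon G)/G\to M/G$ be the collapse from [Yam91]. A large multiple of $\varepsilon$ is a core scale at any given point. Up to scaling, the core is $(V\times G)/H$, where $V$ is the slice representation of the isotropy group $H$. It is regular. Hopf actions show that (ii) and (iii) occur.

**Remark 1.5.** Theorem 1.2 does not settle the conjecture in full. It shows that in a counterexample every core would have to be both collapsed and singular. We do not treat that case; see Section 7.

Here is an outline of the proof. Let $B$ be a small ball around $x_i$, and let $F\subset\partial B$ be a fiber of the map $\partial B\to\Sigma$. The homotopy fiber of $\partial B\to B$ is a sphere, so we get a map from a sphere to $\Sigma$. Its homotopy fiber $L$ is also the homotopy fiber of $F\to B$. The goal is to prove that $L$ has finite-dimensional homology.

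For a smooth open manifold this follows from Perelman's theorem [Per94] that the retraction onto the soul is a Riemannian submersion. For Alexandrov spaces the corresponding statement is the Submetry Conjecture (see [LR23]). We get around it by working only with rays.

In Section 3 we show that the tangent cones of a regular core split along its soul. In Section 4 we deduce that rays can be transported isometrically along the soul, even through singular points. This forces the map $\Omega B\to L$ to vanish on homology in high degrees, which bounds cup products in $L$. Section 5 shows that such a bound suffices, and Section 6 assembles the proof.

## 2 Notations and conventions

Homology has integer coefficients unless others are shown. We write $|pq|$ for distance, $T_pY$ for the tangent cone, and $Z_1*Z_2$ for the spherical join. Rays have unit speed. A pair of points at distance $\pi$ counts as a $0$-dimensional convex set without boundary. We use the following known results.

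**(A) Gradient curves** [Pet07]. If $Y$ has curvature $\ge0$, the gradient exponential map $\operatorname{gexp}_c\colon T_cY\to Y$ is $1$-Lipschitz. If $\sigma$ is a shortest geodesic from $c$, then $\operatorname{gexp}_c(t\sigma'(0))=\sigma(t)$. Gradient flows of semiconcave functions $h$ are continuous. If $h''\le\lambda$ along a unit speed shortest geodesic joining the current points of two gradient curves, their distance grows at logarithmic rate at most $\lambda$.

**(B) Top homology** [Per91, GP93, Mit16]. A compact space of curvature $\ge1$ with nonempty boundary is contractible. Let $Z$ be a compact Alexandrov space of dimension $l\ge1$ without boundary. Its manifold points form a connected open dense set whose complement has dimension at most $l-2$. Thus $Z$ has a fundamental class mod $2$, and one of the following holds:

- $Z$ has an integral fundamental class and $H_l(Z)\cong H^l(Z)\cong\mathbb Z$;
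- $H_l(Z)=0$ and $H^l(Z)\cong\mathbb Z_2$.

In both cases $H^l_c(U)\to H^l(Z)$ is onto for every open subset $U\cong\mathbb R^l$.

**(C) Souls** [Per91]. A noncompact space $Y$ of curvature $\ge0$ deformation retracts onto a compact convex subset $C$ without boundary, its soul. The retraction $Y\to C$ is $1$-Lipschitz. Distance functions from points have no critical points far away, so the inclusion of a sufficiently large ball into $Y$ is a homotopy equivalence.

**(D) Joins** [RW21, Theorem A]. Let $\Sigma_1,\Sigma_2$ be compact convex subsets without boundary, at distance $\ge\pi/2$, in a space $\Sigma$ of curvature $\ge1$. Then $\dim\Sigma_1+\dim\Sigma_2\le\dim\Sigma-1$. If equality holds, then $\Sigma=(Z_1*Z_2)/\Gamma$ and $\Sigma_j=Z_j/\Gamma$. Here the $Z_j$ have curvature $\ge1$, and the finite group $\Gamma$ acts effectively and isometrically on each of them.

**(E) Stability and fibration** [Kap07, Yam91]. Let $(Y,y)$ be a regular core. For each $R$ and all large $i$ there are open sets $O_i\subset\delta_i^{-1}M_i$ and fiber bundles $f_i\colon O_i\to B(y,R)$, which are $o(1)$-close to the Hausdorff approximations. The set $O_i$ lies between the balls of radii $R\pm o(1)$ around $x_i$. If $\dim Y=n$, the $f_i$ are homeomorphisms. If $Y$ is smooth, their fibers are closed manifolds. In either case $Y$ is a topological manifold.

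We use Poincaré and Alexander duality for homology manifolds as in [Bre97].

## 3 Tangent cones along the soul

In Sections 3 and 4, $Y$ is a noncompact Alexandrov space of curvature $\ge0$ that is a topological $N$-manifold without boundary. Its soul is $C$, and $m=\dim C$. Since $H_m(Y;\mathbb Z_2)\ne0$ and $Y$ is noncompact, $m<N$.

**Proposition 3.1.** *For every $c\in C$, the cone $T_cY$ is the metric product of $T_cC$ and the cone of vectors perpendicular to $T_cC$. Moreover, $C$ is a homology manifold.*

*Proof.* The case $m=0$ is trivial. If $m=1$, then $C$ is a circle and the splitting theorem applies. Let $m\ge2$ and put
$$\Lambda=\Sigma_cY,\qquad\Sigma_1=\Sigma_cC,\qquad\Sigma_2=\{u\in\Lambda: |u\Sigma_1|\ge\pi/2\}.$$
A neighborhood of $c$ is homeomorphic to $T_cY$ [Per91]. Hence $\Lambda$ is a homology manifold with the homology of $S^{N-1}$. The set $\Sigma_1$ is convex, has dimension $m-1$ and has no boundary. By triangle comparison, $\Sigma_2$ is empty, an antipodal pair, or convex.

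**Step 1: $\Sigma_2$ has no boundary and has dimension $l=N-1-m$.**

Blow up the retraction $Y\to C$ at $c$ along a subsequence. We get a $1$-Lipschitz retraction $\psi\colon T_cY\to T_cC$. Suppose that $u\in\Lambda$ and $\psi(u)$ is the vertex. Then $|v|\le|v-u|$ for all $v\in T_cC$, and letting $|v|\to\infty$ gives $u\in\Sigma_2$.

So $u\mapsto\psi(u)/|\psi(u)|$ retracts $\Lambda\setminus\Sigma_2$ onto $\Sigma_1$. By (B) and Alexander duality,
$$\tilde H^{l}(\Sigma_2;\mathbb Z_2)\cong\tilde H_{m-1}(\Lambda\setminus\Sigma_2;\mathbb Z_2)\ne0 .$$
Thus $\Sigma_2$ is nonempty, has dimension at least $l$, and is not contractible. By (B) it has no boundary. By (D), its dimension equals $l$ and $\Lambda=(Z_1*Z_2)/\Gamma$.

**Step 2: $\Gamma$ is trivial.**

If $l=0$, then $Z_2/\Gamma$ consists of two points and the action on $Z_2$ is effective, so $\Gamma=1$. Let $l\ge1$. The join structure gives a deformation retraction of $\Lambda\setminus\Sigma_2$ onto $\Sigma_1$. Since $2\le m\le N-2$, we have
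$$H_{m-1}(\Sigma_1)\cong H_m(\Lambda,\Lambda\setminus\Sigma_2)\cong H^l(\Sigma_2).\tag{3.1}$$
By (B), the group on the left is $0$ or $\mathbb Z$, and the one on the right is $\mathbb Z_2$ or $\mathbb Z$. So both are $\mathbb Z$.

Choose an open subset $U\cong\mathbb R^l$ of $Z_2$ which is disjoint from its nontrivial $\Gamma$-translates. The product $O$ of $U$ with the open cone over $Z_1$ embeds in $\Lambda$ as an open set, and $O\cap\Sigma_2=U$. Duality in $O$ gives
$$H_{m-1}(Z_1)\cong H_m(O,O\setminus U)\cong H_c^l(U)\cong\mathbb Z.\tag{3.2}$$
In particular, $Z_1$ has no boundary and has an integral fundamental class.

Under (3.1) and (3.2), the quotient map $q\colon Z_1\to\Sigma_1$ corresponds to $H^l_c(U)\to H^l(\Sigma_2)$, which is onto. So $q$ has degree $\pm1$. Since $q\circ g=q$, every $g\in\Gamma$ preserves the orientation of $Z_1$. Counting the preimages of a generic point shows that $q$ has degree $\pm|\Gamma|$. Hence $\Gamma=1$.

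We have proved that $\Lambda=\Sigma_1*\Sigma_2$, which is the required splitting. By the Künneth formula for joins, the reduced homology of $\Sigma_1$ is one-dimensional over every field. Together with (B), this shows that $\Sigma_1$ has the integral homology of $S^{m-1}$. So $C$ has the local homology of $\mathbb R^m$ at $c$. □

## 4 Parallel transport of rays

That rays from a soul lie in flat strips goes back to Cheeger and Gromoll [CG72]; for Alexandrov spaces see [Yam02]. Li and Rong [LR23, Theorem E] obtain a bundle structure assuming that every normal direction at a regular point of the soul is tangent to a ray. We make no assumption on the set of rays. What we need is an *isometric* transport at all points of the soul.

Let $\mathcal R_c$ be the set of rays starting at $c\in C$, with the angle metric. By (A),
$$|\gamma_1(t)\gamma_2(t)|\le t\,\angle(\gamma_1,\gamma_2).\tag{4.1}$$
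It follows that the initial directions embed $\mathcal R_c$ as a compact subset of $\Sigma_cY$.

**Lemma 4.1.** *For any $c,c'\in C$ there is a surjective isometry $\tau\colon\mathcal R_c\to\mathcal R_{c'}$ such that $|\gamma(t)\,(\tau\gamma)(t)|\le|cc'|$ for all $\gamma$ and $t$.*

*Proof.* We may assume $c\ne c'$. Let $\gamma\in\mathcal R_c$ have initial direction $a$. Its Busemann function $b(z)=\lim_{t\to\infty}(t-|z\gamma(t)|)$ is convex and $1$-Lipschitz.

The function $b$ is constant on $C$. Otherwise the time one gradient flow of $-b|_C$ would miss the maximum set of $b|_C$. This is impossible, because a map homotopic to the identity preserves the mod $2$ fundamental class and is therefore onto.

So $b=0$ on $C$, and $|e\gamma(t)|\ge t$ for all $e\in C$. In particular $a$ is perpendicular to $T_cC$. The function $|e\gamma(t)|^2-t^2$ is concave and nonnegative on $[0,\infty)$, so it is nondecreasing. Hence
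$$|e\gamma(t)|^2\ge t^2+|ec|^2\qquad(e\in C).\tag{4.2}$$

Let $\sigma\colon[0,\ell]\to C$ be a shortest geodesic from $c$ to $c'$, with initial direction $v$. Using Proposition 3.1, write tangent vectors as pairs and define
$$\gamma^\sigma(t)=\operatorname{gexp}_c(\ell v,ta).$$
This is a $1$-Lipschitz curve starting at $c'$, and by (A)
$$|\gamma^\sigma(t)\gamma(T)|^2\le\ell^2+(T-t)^2 .$$
Taking $T=t$ gives the stated distance bound. Letting $T\to\infty$ gives $b(\gamma^\sigma(t))\ge t$. Since $b(c')=0$, the curve $\gamma^\sigma$ is a ray. For two rays, (A) gives $|\gamma_1^\sigma(t)\gamma_2^\sigma(t)|\le t|a_1-a_2|$. Thus $\tau\gamma=\gamma^\sigma$ does not increase angles.

It remains to show that transport along the reversed geodesic inverts $\tau$. Let $a'$ and $\bar v$ be the directions at $c'$ of $\gamma^\sigma$ and of the reversed geodesic. Fix $t>0$ and consider
$$\beta(s)=\operatorname{gexp}_c((1-s)\ell v,sta),\qquad0\le s\le1 .$$
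This curve joins $c'$ to $\gamma(t)$ with speed at most $\sqrt{\ell^2+t^2}$. By (4.2) it is a shortest geodesic with exactly that speed. Let $w=(w_1,w_2)\in T_{c'}Y$ be its initial velocity. By (A),
$$|\beta(s)\gamma^\sigma(st)|\le s\ell,\qquad|\beta(s)\sigma((1-s)\ell)|\le st .$$
Dividing by $s$ and letting $s\to0$, we get
$$|w_1|^2+|w_2-ta'|^2\le\ell^2,\qquad|w_1-\ell\bar v|^2+|w_2|^2\le t^2 .$$
Add these and use $|w|^2=\ell^2+t^2$. The result is $w=(\ell\bar v,ta')$. Therefore $\operatorname{gexp}_{c'}(\ell\bar v,ta')=\gamma(t)$, as required. □

Fix a ray $\gamma_0$ starting at $c_0\in C$. Put
$$Q_c=\{\gamma\in\mathcal R_c:|\gamma(t)\gamma_0(t)|/t\to0\text{ as }t\to\infty\},\qquad Q=\bigcup_{c\in C}Q_c .$$
Each $Q_c$ is compact by (4.1), and the maps of Lemma 4.1 take $Q_c$ onto $Q_{c'}$. For $\gamma\in Q_{c_0}$, the ratio $|\gamma(t)\gamma_0(t)|/t$ is nonincreasing in $t$. So Dini's theorem and Lemma 4.1 give
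$$\sup_{\gamma\in Q}|\gamma(t)\gamma_0(t)|=o(t)\qquad(t\to\infty).\tag{4.3}$$

Give $Q$ the metric
$$\rho(\gamma_1,\gamma_2)=\sup_{t\ge0}\frac{|\gamma_1(t)\gamma_2(t)|}{1+t}.$$
By (4.1) and compactness, it induces the angle topology on each $Q_c$.

**Lemma 4.2.** *Let $Z$ be a compact polyhedron, and let $h\colon Z\times[0,1]\to C$ be continuous with $h(\cdot,0)=c_0$. Then there is a continuous family $\gamma_{z,s}\in Q_{h(z,s)}$ with $\gamma_{z,0}=\gamma_0$.*

*Proof.* Let $\mathcal F$ be the set of all surjective isometries $Q_{c_0}\to Q_c$, for $c\in C$, with the topology of uniform convergence with respect to $\rho$. By Lemma 4.1, $\mathcal F\to C$ is onto.

The space $\mathcal F$ is compact. Indeed, let $\varphi_j$ lie over $c_j\to c$, and let $\tau_j\colon Q_{c_j}\to Q_c$ be as in Lemma 4.1. A subsequence of the isometries $\tau_j\varphi_j$ converges, and $\rho(\varphi_j,\tau_j\varphi_j)\le|c_jc|\to0$.

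The compact metrizable group $G=\operatorname{Isom}(Q_{c_0})$ acts freely and continuously on $\mathcal F$, with orbit space $C$. Choose closed normal subgroups $G=G_0\supset G_1\supset\cdots$ with trivial intersection, such that each $G/G_j$ is a Lie group. By Gleason's theorem [Gle50], each map $\mathcal F/G_{j+1}\to\mathcal F/G_j$ is a principal bundle. By compactness, $\mathcal F=\varprojlim\mathcal F/G_j$.

Lift $h$ successively through this tower, starting at the identity of $Q_{c_0}$. This gives a continuous family $\varphi_{z,s}\in\mathcal F$. Put $\gamma_{z,s}=\varphi_{z,s}(\gamma_0)$. □

**Proposition 4.3.** *Let $y\in Y$ and $0<\eta<1$. For large $R$ put $O=B(y,4R)$ and $W=B(\gamma_0(R),\eta R)$. Let $E$ be the space of paths in $O$ from $c_0$ to $W$, and let $\Omega\subset E$ consist of the paths ending at $\gamma_0(R)$. Then $H_j(\Omega;\mathbb K)\to H_j(E;\mathbb K)$ is zero for every $j\ge N$ and every field $\mathbb K$.*

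*Proof.* Take $R$ so large that $C\subset B(y,R)$, that $C\hookrightarrow O$ is a homotopy equivalence, and that $\gamma(R)\in W$ for all $\gamma\in Q$. This is possible by (C) and (4.3).

Every homology class of $\Omega$ is carried by a family of concatenations $\omega_z\cdot\gamma_0|_{[0,R]}$. Here $z$ ranges over a compact polyhedron and $\omega_z$ is a loop in $C$ at $c_0$. Apply Lemma 4.2 to $h(z,s)=\omega_z(1-s)$. The paths
$$\omega_z|_{[0,1-s]}\cdot\gamma_{z,s}|_{[0,R]}$$
form a homotopy in $E$. At $s=1$ the family factors through the map $Q_{c_0}\to E$, $\gamma\mapsto\gamma|_{[0,R]}$.

The space $Q_{c_0}\subset\Sigma_{c_0}Y$ is compact and has covering dimension at most $N-1$. The space $E$ has the homotopy type of a CW complex. So this map factors up to homotopy through a polyhedron of dimension at most $N-1$. □

## 5 Maps from spheres with small homotopy fiber

Browder [Bro63] studied fibrations of spheres with finite-dimensional fiber. We need his conclusions under a hypothesis on cup products only. The first step below is a cohomological relative of the Félix–Halperin theorem on Gottlieb groups of spaces of finite category [FH82].

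**Proposition 5.1.** *Let $T$ be a closed simply connected manifold of dimension $d\ge2$. Let $f\colon S^q\to T$, with $q\ge2$, have homotopy fiber $L$. Suppose there is an $n\ge1$ such that, over every field, the product of any $n+1$ classes in $H^{\ge n}(L)$ is zero. Then $T$ has the integral cohomology ring of $S^d$, $\mathbb{CP}^{d/2}$ or $\mathbb{HP}^{d/4}$.*

*Proof.* **Step 1: over any field $\mathbb K$, the homology of $L$ is finite-dimensional and the Betti numbers of $\Omega T$ are bounded.**

Let $A=H_*(\Omega T;\mathbb K)$, a connected Hopf algebra of finite type. Let $\alpha\in A_{q-1}$ be the class of the adjoint of $f$. The principal fibration $\Omega T\to L\to S^q$ has the Wang sequence
$$\cdots\to A_{j-q+1}\xrightarrow{\ \alpha\cdot\ }A_j\to H_j(L;\mathbb K)\to A_{j-q}\xrightarrow{\ \alpha\cdot\ }A_{j-1}\to\cdots\tag{5.1}$$

Let $D$ be the image of $H^*(L;\mathbb K)$ in the graded dual $A^*$. It is a subalgebra, and it equals the annihilator of $\alpha A$. So it is invariant under the degree lowering action $(a\cdot u)(x)=u(xa)$ of $A$. If $\Delta a=\sum a'\otimes a''$, then
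$$a\cdot(uw)=\sum\pm(a'\cdot u)(a''\cdot w).\tag{5.2}$$

Put $I=D^{\ge n}$. Since $I^{n+1}=0$, there is a nonzero homogeneous $u\in D$ with $uI=0$. We claim that for homogeneous $a\in A$ and $w\in D$,
$$(a\cdot u)\,w=0\quad\text{whenever}\quad\deg w\ge n+\deg a.$$
This is clear if $\deg a=0$. In general, the left side of (5.2) is zero. Every term on the right other than $\pm(a\cdot u)w$ has $\deg a'<\deg a$ and $\deg(a''\cdot w)\ge n+\deg a'$, so it vanishes by induction. This proves the claim.

Choose $a$ with $\deg a=\deg u$ and $a\cdot u=1$. The claim shows that $D$ vanishes in degrees $\ge n+\deg u$. Thus $A/\alpha A$ is finite-dimensional, and $A$ is a finitely generated graded $\mathbb K[t]$-module, with $t$ acting as $\alpha$. Therefore $\dim A_j$ is bounded and the kernel of $\alpha\cdot$ is finite-dimensional. By (5.1), $H_*(L;\mathbb K)$ is finite-dimensional.

**Step 2: the integral cohomology of $T$ has one generator.**

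McCleary [McC87] proved the following for a simply connected finite complex: if its mod $p$ cohomology algebra needs at least two generators, then the mod $p$ Betti numbers of its loop space are unbounded. So $H^*(T;\mathbb Z_p)$ has one generator for every prime $p$.

This generator has degree at least $2$, so mod $p$ cohomology never occurs in two consecutive degrees. Hence $H^*(T)$ is torsion free. Let $x\in H^e(T)$ generate the first nonzero group of positive degree. Its powers generate the cohomology mod every prime, so $H^*(T)$ is a truncated polynomial ring on $x$. By Adams' theorem [Ada60] and the Adem relations, either $x^2=0$, or $e\in\{2,4\}$, or $e=8$ and $d=16$.

**Step 3: the case $e=8$, $d=16$ is impossible.**

By Step 1 and the Serre spectral sequence of $L\to S^q\to T$, the top nonzero cohomology of $L$ over any field lies in degree $q-16$. In particular $q\ge16$.

Over $\mathbb Q$, the algebra $A$ is infinite-dimensional and $A/\alpha A$ is not, so $\alpha\ne0$. The rational homotopy of $T$ lies in degrees $8$ and $23$. Hence $q=23$.

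Now $L$ is $6$-connected with $\pi_7(L)\cong\mathbb Z$, so it has the mod $3$ cohomology of $S^7$. The mapping cone $T_f$ of $f$ therefore has a Thom class $U\in H^8(T_f;\mathbb Z_3)$. Its restriction to $T$ is the Euler class, which is nonzero because $H^8(S^{23})=0$. By the Thom isomorphism, $U^3\ne0$. On the other hand,
$$U^3=\mathcal P^4U=\mathcal P^1\mathcal P^3U=0,$$
since $H^{20}(T_f;\mathbb Z_3)=0$. This is a contradiction. □

## 6 Collapsing with a regular core

*Proof of Theorem 1.2.* Let $\delta_i$ be a core scale with regular core $(Y,y)$, and let $C$ be the soul of $Y$. Rescale the $M_i$ by factors tending to infinity slowly enough. This does not change the core, and we may then assume:

- $(M_i,x_i)\to(T_xX,o)$ and $\sec M_i\ge-\varepsilon_i\to0$;
- $\delta_i\to0$, and $d(x_i,\cdot)$ has no critical points with values in $[\delta_i,10]$.

Put $V_i=B(x_i,4)$ and $B_i=\bar B(x_i,1)$. We take two facts from [Kap01, Theorems 6.1 and 7.1 and their proofs], valid for large $i$.

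(a) $B_i$ is a compact manifold with boundary, built from handles of index at most $n-d-1$. Turning the handles upside down shows that $(B_i,\partial B_i)$ is $d$-connected.

(b) There is a fiber bundle from an open set $U_i\subset V_i$ onto the annulus $\{1/2<|z|<2\}\subset T_xX$. It has connected fibers and is $o(1)$-close to the Hausdorff approximation. The pair $(V_i,U_i)$ is homotopy equivalent to $(B_i,\partial B_i)$.

Composing with the radial projection gives a bundle $p_i\colon U_i\to\Sigma$. Fix $\xi\in\Sigma$, an open disk $\Delta\subset\Sigma$ around it, and points $q_i\in M_i$ converging to the unit vector $\xi$. Put $F_i=p_i^{-1}(\Delta)$. This is a connected $n$-manifold. There is $\eta\in(0,1/10)$ such that $B(q_i,4\eta)\subset F_i$ for all large $i$.

Fix $c_0\in C$, and choose $x_i'\in M_i$ converging to $c_0$ under $\delta_i^{-1}M_i\to Y$. Let $\gamma_i$ be a shortest geodesic from $x_i'$ to $q_i$; its length $\ell_i$ tends to $1$. After passing to a subsequence, the rescaled $\gamma_i$ converge to a ray $\gamma_0$ in $Y$ from $c_0$.

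Take $R\ge1$, $O$ and $W$ as in Proposition 4.3, with $R$ so large that $B(y,2R)\hookrightarrow O$ is a homotopy equivalence. Let $f_i\colon O_i\to O$ be the bundle from (E), and put $W_i=f_i^{-1}(W)$. Choose a base point $*\in f_i^{-1}(c_0)$. From now on $i$ is sufficiently large.

Let $P$ be the space of paths in $V_i$ from $*$ to $U_i$, and let $L'\subset P$ consist of the paths ending in $F_i$. Then $P\to U_i\to\Sigma$ is a fibration, and $L'$ is weakly equivalent to its fiber.

**Step 1: $P$ is homotopy equivalent to $S^q$ for some $q\ge2$.**

Consider the inclusions
$$B(x_i,R\delta_i)\subset f_i^{-1}(B(y,2R))\subset B(x_i,3R\delta_i)\subset O_i\subset V_i .$$
The inclusions between the balls around $x_i$ are homotopy equivalences, as there are no critical points between them. So is the inclusion of the second set into the fourth. Hence all of them are, and
$$B_i\simeq V_i\simeq O_i\simeq f_i^{-1}(C).$$
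If $Y$ is smooth, $f_i^{-1}(C)$ is a closed manifold. If $\dim Y=n$, it is homeomorphic to $C$, a compact ANR homology manifold by Proposition 3.1. In both cases $B_i$ is a Poincaré complex.

By (b), $P$ is the homotopy fiber of $\partial B_i\to B_i$. Embed $B_i$ in a Euclidean space of high dimension. Its normal disk bundle is a thickening whose boundary inclusion has an iterated suspension of $P$ as homotopy fiber. By Spivak's theorem [Spi67], this fiber is a sphere. So $P$ has the homology of a sphere. It is simply connected by (a), since $d\ge2$.

**Step 2: $W_i$ can be pushed into $F_i$ inside $V_i$.**

Put $r=R\delta_i$ and $t_*=\log(\ell_i/r)$. Let $\Phi_t$ be the gradient flow of $h=\frac12d(x_i',\cdot)^2$. We have
$$W_i\subset B(\gamma_i(r),2\eta r),\qquad\Phi_t(\gamma_i(r))=\gamma_i(e^tr)\quad(0\le t\le t_*).$$
Let $z\in W_i$. Since $|\nabla h|\le d(x_i',\cdot)$, we have $|x_i'\Phi_t(z)|\le2e^tr$. In particular the trajectory of $z$ stays in $V_i$ up to time $t_*$.

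A shortest geodesic from $\Phi_t(z)$ to $\gamma_i(e^tr)$ stays within distance $3e^tr$ of $x_i'$. Hessian comparison gives $h''\le1+9\varepsilon_ie^{2t}r^2$ along it. By (A),
$$|\Phi_{t_*}(z)\,q_i|\le2\eta r\exp\Big(\int_0^{t_*}(1+9\varepsilon_ie^{2t}r^2)\,dt\Big)\le2\eta\ell_ie^{5\varepsilon_i\ell_i^2}<4\eta .$$
Thus $\Phi_{t_*}(W_i)\subset F_i$.

**Step 3: over any field, the product of any $n+1$ classes in $H^{\ge n}(L')$ is zero.**

Let $E_i$ be the space of paths in $O_i$ from $*$ to $W_i$. Let $\Omega_i\subset E_i$ consist of the paths ending at a fixed point $z_0\in f_i^{-1}(\gamma_0(R))$. Since $f_i$ is a fibration and $W_i=f_i^{-1}(W)$, the map $E_i\to E$ induced by $f_i$ is a weak equivalence. It takes $\Omega_i$ into $\Omega$. As $\dim Y\le n$, Proposition 4.3 shows that $\Omega_i\to E_i$ is zero on homology in degrees $\ge n$.

Appending the trajectories from Step 2 gives a map $E_i\to L'$. It takes $\Omega_i$ to the fiber of the endpoint fibration $L'\to F_i$ over $\Phi_{t_*}(z_0)$. This map of fibers is a homotopy equivalence, because $O_i\hookrightarrow V_i$ is one. Hence every class in $H^{\ge n}(L')$ vanishes on that fiber.

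The connected $n$-manifold $F_i$ is covered by $n+1$ open sets, each contractible in $F_i$. The preimage in $L'$ of each of these sets can be deformed into the fiber. So every class in $H^{\ge n}(L')$ vanishes on each of the $n+1$ preimages. Since they cover $L'$, the product of $n+1$ such classes is zero.

**Step 4: conclusion.**

The universal cover $\tilde\Sigma$ is closed, since $\Sigma$ has curvature $\ge1$. By Step 1, the map $P\to\Sigma$ lifts to a map $S^q\simeq P\to\tilde\Sigma$. Its homotopy fiber is weakly equivalent to a component of $L'$. By Step 3 and Proposition 5.1, $\tilde\Sigma$ has the integral cohomology ring of $S^d$, $\mathbb{CP}^{d/2}$ or $\mathbb{HP}^{d/4}$.

In the first case $\tilde\Sigma$ is a homotopy sphere. In the second, a generator of $H^2$ is represented by a map $\tilde\Sigma\to\mathbb{CP}^{d/2}$, which is a homotopy equivalence by Whitehead's theorem. □

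## 7 Concluding remarks

Regularity of the core is used twice: to compare $M_i$ with $Y$ through (E), and in the duality argument of Proposition 3.1.

The second use is essential to the method. Let $S^1$ act on $S^4$ by the suspension of the Hopf action and on $\mathbb C$ by rotations, and put $Y=(S^4\times\mathbb C)/S^1$. The soul of $Y$ is $S^4/S^1\cong S^3$. There is one ray from each of its two poles and a circle of rays from every other point. The space of rays maps to the soul by the suspended Hopf map, which is not a fibration. So Proposition 3.1 and Lemma 4.1 both fail for general open Alexandrov spaces.

This space $Y$ is itself a collapsed limit of $S^4\times\mathbb C$, where rays can be transported. To prove the full conjecture along these lines, one would have to carry out the transport in $M_i$ rather than in $Y$, keeping track of the fibers of the second collapse. The remaining topological steps would be unchanged. Once the homotopy fiber of $\partial B_i\to B_i$ is known to be a sphere, any bound on products of high degree classes in $L'$ suffices.
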